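\documentclass[10pt,aps,prl,reprint,amsmath,amssymb]{revtex4-1}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\bi}{\mathbf{i}}

\begin{document}
\title{Exact Two-Level Structure of the Superflow Reversal of Bosons between Weakly Linked Reservoirs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider interacting lattice bosons in a finite channel joining two Bose--Einstein condensates with a phase difference $2\Phi$. Mean-field theory predicts an abrupt reversal of the superflow at $2\Phi=\pi$, where two energy branches cross. We determine exactly what remains of this picture in the quantum problem, for any tunneling strength, any potential, and interactions covering all Luttinger parameters $K>1/2$. At $2\Phi=\pi$ the two lowest levels never touch the rest of the spectrum. They are spanned by two states with opposite nonzero currents, coupled by one complex amplitude $w$. The zero-temperature superflow jumps if and only if $2\Phi=\pi$ and $w=0$. In a given channel this happens for at most finitely many chemical potentials. Nevertheless, a winding number, equal to the number of atoms the channel can hold, forces such points to exist when the barrier asymmetry is also varied.
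\end{abstract}
\maketitle

Experiments with ultracold atoms can connect macroscopic reservoirs by narrow channels \cite{Brantut} and control the flow of a condensate through a weak link \cite{Ramanathan}. Quantum fluctuations are strong in a one-dimensional (1D) channel, so it is not obvious which features of a classical superflow survive there.

Simpson, Gangardt, Lerner and Kr\"uger \cite{SGLK} posed this question for a Luttinger liquid weakly linked to two condensates with phases $\pm\Phi$. Their mean-field solution has a symmetric and an asymmetric branch, which cross at $2\Phi=\pi$ and make the superflow jump. They argued from the renormalization group (RG) that fluctuations leave the crossing intact. Whelan, Gangardt and Lerner \cite{WGL} recently found the same branches for paired fermions. They noted that phase slips can mix the branches at finite size, and argued that the mixing disappears in the thermodynamic limit.

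The mixing itself has been studied in particular regimes. The Luttinger model has been solved at special interaction strengths \cite{CSS}, and instanton calculations give an avoided crossing for a single weak link \cite{HG,GS}. In small superconducting circuits, Aharonov--Casher interference of phase slips can restore the crossing \cite{FA,MLG}, and the resulting degeneracies carry a topological charge \cite{LLL}. These treatments rely on integrability, on semiclassics, or on having few degrees of freedom. They do not establish that an interacting many-body channel has exactly two competing states, or say in general when its current is discontinuous.

In this Letter we answer both questions rigorously for a microscopic lattice model. The two-branch structure turns out to be exact, with no small parameter. The crossing of the branches is exceptional, although it cannot be removed from the parameter space altogether.

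Our method starts from the quantum Lee--Yang theorem \cite{Asano,SF}, which has recently been used to prove uniqueness of ground states and lower bounds on spectral gaps \cite{WBGL,RT,BGLW,Wei}. The bounds of Refs.~\cite{RT,BGLW} are proportional to the smallest local symmetry-breaking field. Here that field acts only at the contacts, and at $2\Phi=\pi$ it vanishes everywhere. We prove a Perron--Frobenius property that holds at zero field and isolates two levels instead of one.

We describe the channel by hard-core bosons $b_j$ on $M\ge2$ sites, with $n_j=b_j^\dagger b_j$ and $H=H_0+H_{\rm T}$. The isolated channel has
\begin{align}
H_0&=\sum_{\langle jk\rangle}h_{jk}+\sum_j(V_j-\mu)n_j ,\label{H0}\\
h_{jk}&=t_{jk}\bigl[\Delta_{jk}(n_j-n_k)^2-b_j^\dagger b_k-b_k^\dagger b_j\bigr].\nonumber
\end{align}
The bonds $\langle jk\rangle$ form a chain or any other connected graph. We assume $t_{jk}>0$ and $|\Delta_{jk}|<1$, and the potential $V_j$ is arbitrary. As in Ref.~\cite{SGLK}, the reservoirs enter through their order parameters:
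\begin{equation}
H_{\rm T}=-\sum_jJ_j\bigl(e^{i\Phi_j}b_j^\dagger+e^{-i\Phi_j}b_j\bigr).\label{HT}
\end{equation}
Here $(J_j,\Phi_j)$ equals $(J_{\rm L},\Phi)$ on the left contact and $(J_{\rm R},-\Phi)$ on the right one, and $J_j=0$ elsewhere. The contacts are disjoint nonempty sets of sites. The amplitudes $J_{\rm L,R}\ge0$ are not both zero.

For a uniform half-filled chain with contacts at its ends, the low-energy theory is that of Ref.~\cite{SGLK}, with $K=\pi/(2\arccos\Delta)$ \cite{Giamarchi}. Thus every $K>1/2$ is represented. Soft-core bosons with on-site repulsion and any finite maximal occupancy are also included \cite{SM}. We make no low-energy approximation, so all phase slips are retained.

Let $E_0\le E_1\le E_2\le\dots$ be the levels of $H$, counted with multiplicity. They are $2\pi$ periodic and even in $2\Phi$. The superflow is $\mathcal I=-\partial E_0/\partial(2\Phi)$, with $\hbar=1$. We prove the following for all the parameters allowed above.

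(i) For $|2\Phi|<\pi$ the ground state is unique.

(ii) At $2\Phi=\pi$ one has $E_1<E_2$. The two lowest levels are spanned by orthonormal states $S$ and $A$, in which $\langle b_j+b_j^\dagger\rangle$ is respectively positive and negative on every site. They carry the currents $-I_0$ and $I_0$, with $I_0>0$. For $\delta=2\Phi-\pi\to0$,
\begin{equation}
E_{0,1}=\bar E\mp\sqrt{|w|^2+I_0^2\delta^2}+O(\delta^2),\label{two}
\end{equation}
where $\bar E=\langle S|H|S\rangle$ and $w=\langle A|H|S\rangle$ are taken at $\delta=0$ and are real-analytic in the other parameters. The superflow jumps by $2I_0$ at $2\Phi=\pi$ if $w=0$. Otherwise it is analytic for all $\Phi$.

(iii) With the other parameters fixed, $w$ vanishes for at most finitely many $\mu$. For fixed $\mu$ and $J_{\rm R}>0$, it vanishes only at isolated values of $J_{\rm L}$.

(iv) Put $J_{\rm L}=J\cos\vartheta$ and $J_{\rm R}=J\sin\vartheta$. For every $J>0$ and all sufficiently large $\mu_0$, $w$ winds $M$ times around zero along the boundary of the rectangle $|\mu|\le\mu_0$, $0\le\vartheta\le\pi/2$. Hence $w$ has a zero inside, and at least $M$ zeros if all of them are simple.

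We begin with the gauge rotation $b_j\to ib_j$, which gives
\begin{equation}
H=H_0-\sum_j(u_jX_j+v_jY_j),\label{Hr}
\end{equation}
with $X_j=b_j+b_j^\dagger$, $Y_j=i(b_j-b_j^\dagger)$, $u_j=J_j\sin\Phi_j$ and $v_j=J_j\cos\Phi$. The original operator $b_j+b_j^\dagger$ has become $Y_j$. At $2\Phi=\pi$ all $v_j$ vanish, so $H$ is real. Its hopping and tunneling terms are then frustrated when $J_{\rm L}J_{\rm R}>0$, and the ordinary Perron--Frobenius theorem does not apply.

We represent a state by a polynomial $f(z_1,\dots,z_M)$, assigning the factor $z_j$ to each occupied site. Then $f$ is affine in each variable and $b_j=\partial_j$. A polynomial is called \emph{stable} if it has no zeros with all $\operatorname{Im}z_j>0$. Let $\C$ be the set of real stable polynomials of this kind.

It is convenient to include $z_l=\infty$ among the real values. To evaluate $f=f_0+f_1z_l$ at $z_l=\tan\theta_l$, we take $f_0\cos\theta_l+f_1\sin\theta_l$. Fixing all variables except $z_j$ and $z_k$ at real values leaves $f_{00}+f_{10}z_j+f_{01}z_k+f_{11}z_jz_k$, and we define
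\begin{equation}
R_{jk}=f_{10}f_{01}-f_{00}f_{11}.\label{R}
\end{equation}
By a theorem of Br\"and\'en \cite{Branden}, a real $f\neq0$ belongs to $\C$ if and only if $R_{jk}\ge0$ for all $j\ne k$ and all real values of the other variables. In particular, $\C\cup\{0\}$ is closed. Let $\C^+\subset\C$ be the set where all these inequalities are strict. It is open, because the angles $\theta_l$ range over a compact set.

The key property, at $2\Phi=\pi$, is
\begin{equation}
e^{-\tau H}\C\subset\C^+\qquad\text{for every }\tau>0.\label{key}
\end{equation}
With $\C$ on the right-hand side, this is a form of the Suzuki--Fisher theorem \cite{SF}. The strict inclusion is the new step, and it is proved in the Supplemental Material \cite{SM}. The interaction and the hopping exclude every degenerate real zero except at $z=0$ or $z=\infty$. The reservoirs exclude these two at third order in $\tau$.

To obtain $E_1<E_2$ from Eq.~(\ref{key}), we adapt the Perron argument for cones of finite rank \cite{FO}. It rests on two observations. First, a real subspace contained in $\C\cup\{0\}$ has dimension at most two. Indeed, the map $f\mapsto f(\bi)\in\mathbb C$, where $\bi=(i,\dots,i)$, is injective on it. Second, let $W$ be a real eigenspace of $H$. By Eq.~(\ref{key}), $W\cap\C=W\cap\C^+$. This set is open and closed in $W\setminus\{0\}$ and is invariant under $f\to-f$. So it is either empty or the whole of $W\setminus\{0\}$.

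The open set $\C^+$ contains a vector with a nonzero component in the ground eigenspace $W_0$. Evolving it with $e^{-\tau(H-E_0)}$ and letting $\tau\to\infty$ shows that $W_0$ meets $\C$. Therefore $W_0\setminus\{0\}\subset\C^+$ and $\dim W_0\le2$. If $\dim W_0=2$, we are done.

Otherwise $W_0$ is spanned by one vector $f$. Let $W_1$ be the next eigenspace. The plane spanned by $1$ and $z_1$ lies in $\C\cup\{0\}$, and its image under $e^{-H}$ contains a vector of $\C^+$ orthogonal to $f$. We perturb this vector, keeping it orthogonal to $f$, so that it has a nonzero component in $W_1$. The same limit then gives $W_1\setminus\{0\}\subset\C^+$. For nonzero $g\in W_1$ and small $\epsilon$ of either sign, $g+\epsilon f$ is stable. The evolution turns it into a multiple of $g+\epsilon e^{\tau(E_1-E_0)}f$. Hence all of $W_0\oplus W_1$ lies in $\C\cup\{0\}$, and $\dim W_1=1$.

In both cases $E_1<E_2$, and the real plane $\D$ of the two lowest levels satisfies
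\begin{equation}
\D\setminus\{0\}\subset\C^+ .\label{plane}
\end{equation}
The same argument, applied with one auxiliary site, proves (i) \cite{SM}.

Now we identify the branches. Let $f,g\in\D$ be orthonormal eigenvectors with energies $E_0,E_1$. When all $\operatorname{Im}z_j>0$, the ratio $g/f$ is finite and never real, by Eq.~(\ref{plane}). We choose the sign of $g$ so that $\operatorname{Im}(g/f)<0$ there, and set
\begin{equation}
S=e^{-i\gamma}\frac{f+ig}{\sqrt2},\qquad A=S^*,\label{SA}
\end{equation}
with $\gamma=\arg[f(\bi)+ig(\bi)]$. The state $S$ depends only on the plane $\D$, since a rotation of the basis is compensated by $\gamma$. As $\D$ is an isolated spectral subspace, $S$ is real-analytic in the parameters \cite{Kato}. The same is then true of $\bar E$ and of
\begin{equation}
w=-\tfrac12(E_1-E_0)\,e^{-2i\gamma}.\label{w}
\end{equation}

Write $f=f_0+f_1z_j$ and $g=g_0+g_1z_j$, and consider $Q_j=g_0f_1-f_0g_1$ at real values of the other variables. If $Q_j$ vanished, a nonzero combination of $f$ and $g$ would vanish for all $z_j$ at these values. It would then have $R_{jk}=0$, contrary to Eq.~(\ref{plane}). Moreover, $\operatorname{Im}(g/f)=-Q_j\operatorname{Im}z_j/|f|^2$, so continuity fixes the sign: $Q_j>0$. The scalar product of two real polynomials is a positive multiple of the average of their product over the angles $\theta_l$. Therefore
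\begin{equation}
\langle S|Y_j|S\rangle=\langle g_0|f_1\rangle-\langle f_0|g_1\rangle>0 .\label{Y}
\end{equation}
Since $Y_j$ is imaginary and antisymmetric, $\langle A|Y_j|A\rangle=-\langle S|Y_j|S\rangle$ and $\langle A|Y_j|S\rangle=0$. Thus the phase in the channel is centered on $0$ in $S$ and on $\pi$ in $A$. These are the exact counterparts of the symmetric and asymmetric branches of Ref.~\cite{SGLK}.

At $2\Phi=\pi$ the current operator is $-\partial H/\partial(2\Phi)=-\frac12\sum_jJ_jY_j$. This gives $I_0=\frac12\sum_jJ_j\langle S|Y_j|S\rangle>0$. To first order in $\delta$, the projection of $H$ onto the states $S,A$ is
\begin{equation}
\begin{pmatrix}\bar E+I_0\delta&w^*\\ w&\bar E-I_0\delta\end{pmatrix}.\label{eff}
\end{equation}
The remaining levels are separated by a gap and contribute $O(\delta^2)$, which proves Eq.~(\ref{two}). If $w=0$, the one-sided derivatives of $E_0$ in $\delta$ are $\pm I_0$. If $w\ne0$, then by (i) $E_0$ is a simple eigenvalue for every $\Phi$, and so it is analytic. This completes (ii).

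Next we locate the zeros of $w$. As $\mu\to-\infty$ or $+\infty$, the ground state tends to the empty state $1$ or to the full state $z_1\cdots z_M$, and $E_1-E_0\to\infty$. Being analytic in $\mu$, $w$ can then have only finitely many zeros. For $J_{\rm R}=0$ the matrix $H$ is irreducible and has nonpositive off-diagonal elements. Its ground state is therefore unique and has positive coefficients. The case $J_{\rm L}=0$ reduces to this one by $z\to-z$. So $w\ne0$ at $J_{\rm L}=0$, and analyticity in $J_{\rm L}$ gives the rest of (iii).

For (iv), note that $\gamma-\arg f(\bi)=\arg[1+ig(\bi)/f(\bi)]$ stays between $-\pi/2$ and $\pi/2$. Along a closed path with $w\neq0$, Eq.~(\ref{w}) then shows that $\arg w$ changes by $-2$ times the change of $\arg f(\bi)$. On the side $\vartheta=0$, the polynomial $f(y,\dots,y)$ has degree $M$, positive coefficients and only real zeros. Calling them $-y_k<0$, we have
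\begin{equation}
\arg f(\bi)=\sum_{k=1}^M\arctan(1/y_k).
\end{equation}
As $\mu$ runs from $-\infty$ to $\infty$, all $y_k$ go from $\infty$ to $0$, so the argument grows by $M\pi/2$. On the side $\vartheta=\pi/2$ the zeros are positive, and it decreases by $M\pi/2$. The sides $\mu=\pm\mu_0$ contribute amounts that vanish as $\mu_0\to\infty$. The total change around the rectangle is a multiple of $\pi$, and hence equals $\pm M\pi$. This proves (iv). The phase of $w$ thus plays the role of the Aharonov--Casher phase \cite{FA,MLG}, here defined for an arbitrary many-body channel.

These results correct the conclusion of Ref.~\cite{SGLK} that fluctuations produce no avoided crossings. The RG flow indicates that $|w|$ is small in a long channel with $K\gg1$, and nothing here contradicts that. By (iii), however, a sufficiently small nonzero change of $\mu$ or of one barrier removes any exact crossing.

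Experimentally, a small $w$ rounds the reversal over the interval $|\delta|\sim|w|/I_0$. When the phase is swept at a rate $\dot\delta$, the usual Landau--Zener estimate for Eq.~(\ref{eff}) gives the probability $\exp(-\pi|w|^2/I_0|\dot\delta|)$ of staying on the metastable branch. This estimate requires the sweep to be slow and $|w|$ to be small on the scale of $E_2-E_1$. The zeros of $w$ should then appear as settings of $\mu$ and of the barrier ratio at which hysteresis survives the slowest sweeps.

In conclusion, the reversal of the superflow in a finite interacting channel is governed by exactly two states, whatever the tunneling or the disorder. It is discontinuous precisely at the zeros of one complex amplitude, whose total index equals the capacity of the channel. Our proof gives no size-independent lower bound on $E_2-E_1$. For this reason it does not establish the strict inequalities in the limits of a continuous channel or of unbounded occupancy, which remain open.

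\begin{widetext}
\appendix
\section*{Supplemental Material}

\section{Preservation of Stability}

We first verify the known inclusion $e^{-\tau H}\C\subset\C$ \cite{SF}, term by term, because the individual terms are needed below.

The exponential of a real single-site term is a real $2\times2$ matrix $G$ with $\det G>0$. It acts as
\begin{equation}
f(z_j)\mapsto(G_{00}+G_{10}z_j)\,f\!\left(\frac{G_{01}+G_{11}z_j}{G_{00}+G_{10}z_j}\right).
\end{equation}
The substitution maps the upper half-plane onto itself, so $G$ preserves $\C$.

For a bond we use the following theorem of Borcea and Br\"and\'en \cite{BB}. A linear operator $T$ on multi-affine polynomials maps every stable polynomial to a stable one or to zero if its symbol $T[\prod_l(z_l+y_l)]$ is stable in $(z,y)$. The operator $e^{-\tau h_{jk}}$ leaves $1$ and $z_jz_k$ unchanged. It sends $z_j$ to $\lambda z_j+\nu z_k$, and symmetrically for $z_k$, where $\lambda\pm\nu=e^{\tau t_{jk}(\pm1-\Delta_{jk})}$. Apart from the stable factors $z_l+y_l$ with $l\neq j,k$, its symbol is
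\begin{equation}
z_jz_k+y_jy_k+\lambda(z_jy_k+z_ky_j)+\nu(z_jy_j+z_ky_k).
\end{equation}
Each of the six differences (\ref{R}) of this polynomial has the form $\rho_1\rho_2(x^2+x'^2)+(\rho_1^2+\rho_2^2-\rho_3^2)xx'$. Here $x,x'$ are the other two variables and $(\rho_1,\rho_2,\rho_3)$ is a permutation of $(1,\lambda,\nu)$. For $\tau\ge0$ we have $\lambda+\nu\ge1\ge\lambda-\nu>0$, so $1,\lambda,\nu$ obey the triangle inequalities and all six forms are nonnegative. The symbol is therefore stable, and $e^{-\tau h_{jk}}$ preserves $\C$.

The Trotter formula and the closedness of $\C\cup\{0\}$ now give $e^{-\tau H}\C\subset\C$ at $2\Phi=\pi$.

\section{Strict Stability}

We prove Eq.~(\ref{key}). Let $f\in e^{-\tau H}\C$ with $\tau>0$. Then $e^{-sH}f\in\C$ for all $s>-\tau$, including small negative $s$. We assume that $f\notin\C^+$ and reach a contradiction in three steps.

\emph{Step 1: a condition on each bond.} Suppose that $\langle jk\rangle$ is a bond and that $R_{jk}=0$ at some real values of the other variables. With these values fixed, $R_{jk}$ is a quadratic form on polynomials. It is nonnegative on $\C$ and vanishes at $f$. For each bond or site term $H_\alpha$ of $H$, the derivative
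\begin{equation}
r_\alpha=\frac{d}{ds}R_{jk}\bigl[e^{-sH_\alpha}f\bigr]\Big|_{s=0}
\end{equation}
is therefore nonnegative. The sum of the $r_\alpha$ is the derivative of $R_{jk}[e^{-sH}f]$ at an interior minimum, so it is zero. Hence every $r_\alpha$ vanishes.

Under $h_{jk}$ itself, $f_{00}$ and $f_{11}$ are constant, while $\dot f_{10}=t_{jk}(f_{01}-\Delta_{jk}f_{10})$ and $\dot f_{01}=t_{jk}(f_{10}-\Delta_{jk}f_{01})$. This gives $r_\alpha=q_{jk}(f_{10},f_{01})$, where
\begin{equation}
q_{jk}(x,x')=t_{jk}\bigl(x^2+x'^2-2\Delta_{jk}xx'\bigr)
\end{equation}
is positive definite. We conclude that, on a bond,
\begin{equation}
R_{jk}=0\quad\Longrightarrow\quad f_{10}=f_{01}=0.\label{bond}
\end{equation}

\emph{Step 2: propagation along the channel.} By a \emph{pinning} we mean a proper subset $P$ of the sites, with values $x_j\in\mathbb R\cup\{\infty\}$ for $j\in P$, at which $f$ vanishes identically in the remaining variables. We call the remaining sites \emph{free} and denote their set by $F$. Since $f\notin\C^+$, some two-variable restriction of $f$ has $R_{jk}=0$. It then factorizes, and so vanishes for all $z_k$ at some value of $z_j$. Pinnings therefore exist. From now on we consider only those of the smallest size $p$, where $1\le p\le M-1$.

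Releasing one pinned variable $z_j$ leaves $(z_j-x_j)\,g_j(z_F)$, or just $g_j(z_F)$ if $x_j=\infty$. By minimality, $g_j\not\equiv0$. Suppose that $j$ has a free neighbor $k$, and write $g_j=\alpha+\beta z_k$. The restriction to $z_j,z_k$ factorizes for all real values of the other free variables, so Eq.~(\ref{bond}) applies to it. For finite $x_j$ it gives $\alpha\equiv0$ and $x_j\beta\equiv0$. For $x_j=\infty$ it gives $\beta\equiv0$. Thus only two cases can occur:
\begin{equation}
x_j=0\ \text{ and }\ g_j=\beta z_k,\qquad\text{or}\qquad x_j=\infty\ \text{ and $g_j$ is independent of }z_k.\label{cases}
\end{equation}
In either case $g_j$ vanishes identically at $z_k=x_j$. Moving the value $x_j$ from $j$ to $k$ and freeing $j$ therefore produces another minimal pinning.

We may thus regard the pinned values as tokens, which can slide along bonds onto free sites. Any given token can be made to slide: take a shortest path from it to a free site and advance the tokens on this path, starting from the far end. By Eq.~(\ref{cases}), every token is $0$ or $\infty$.

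Releasing two pinned variables $z_j$ and $z_l$, we find from Eq.~(\ref{R}) that
\begin{equation}
R_{jl}=g_jg_l\quad\text{if }x_j=x_l=0,\qquad R_{jl}=-g_jg_l\quad\text{if }x_j=0,\ x_l=\infty.\label{pair}
\end{equation}
No free site $k$ can be adjacent to tokens of both kinds. If it were, Eqs.~(\ref{cases}) and (\ref{pair}) would make $R_{jl}$ a nonzero polynomial that is odd in $z_k$, whereas $R_{jl}\ge0$.

If both kinds of token were present, this forbidden arrangement could be reached by sliding. Start with a free site $k$ next to a $0$-token, which is the situation just after such a token has slid. Let $k'$ be the next site on a shortest path from $k$ to the nearest $\infty$-token. If $k'$ holds an $\infty$-token, the arrangement has been reached. If it holds a $0$-token, slide that token to $k$. If it is free, slide the $0$-token adjacent to $k$ onto $k$. In the last two cases $k'$ is now free, adjacent to a $0$-token, and one step closer to the $\infty$-token. Repeating this must end in the forbidden arrangement.

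Hence all tokens are equal. The particle--hole transformation exchanges $0$ and $\infty$ and preserves $\C$, $\C^+$ and the form of $H$, so we may take them all to be $0$. Exchanging the contents of two adjacent sites is then either a slide or no change at all. Such exchanges generate all permutations, because the graph is connected. So \emph{every} set of $p$ sites, pinned at $0$, is a minimal pinning.

It follows that $f$ has no monomial of degree below $m=M-p+1\ge2$. Each $g_j$ then equals $\prod_{k\in F}z_k$ times the coefficient of $z_j\prod_{k\in F}z_k$ in $f$. Since $g_j\not\equiv0$, every multi-affine monomial of degree $m$ occurs in $f$. By Eq.~(\ref{pair}), two such monomials that differ in one site have coefficients of the same sign. Changing the sign of $f$ if necessary, we conclude that its lowest homogeneous part $f^{(m)}$ has all its coefficients positive.

\emph{Step 3: the effect of the reservoirs.} Write $H=H_0-D-D^\dagger$, with $D=\sum_ju_j\partial_j\neq0$. The operator $e^{-sD}$ is a real translation of the variables. Thus $\psi_s=e^{-sD}e^{-sH}f$ belongs to $\C$ for small $s$ of either sign. It obeys
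\begin{equation}
\partial_s\psi_s=-e^{-sD}(H_0-D^\dagger)e^{sD}\psi_s=-\sum_{l\ge0}\frac{(-s)^l}{l!}\bigl[\operatorname{ad}_D^l(H_0-D^\dagger)\bigr]\psi_s,
\end{equation}
where $\operatorname{ad}_DO=[D,O]$. The operator $\operatorname{ad}_D^lH_0$ lowers the degree by $l$, and $\operatorname{ad}_D^lD^\dagger$ lowers it by $l-1$. In the iterative solution each such factor contributes $s^{l+1}$. A term that lowers the degree by a total of $r\ge1$ is therefore $O(s^{r+1})$, and the order $s^{r+1}$ comes only from the single factor $\operatorname{ad}_D^rH_0$.

On multi-affine polynomials $h_{jk}=q_{jk}(z_j,z_k)\partial_j\partial_k$ plus first-order terms with linear coefficients, and $n_j=z_j\partial_j$. Hence
\begin{equation}
\operatorname{ad}_D^2H_0=2\sum_{\langle jk\rangle}q_{jk}(u_j,u_k)\,\partial_j\partial_k .
\end{equation}
Expanding $\psi_s(y,\dots,y)=\sum_kc_k(s)y^k$, we obtain
\begin{equation}
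c_m=f^{(m)}(1,\dots,1)+O(s),\qquad c_{m-1}=O(s^2),\qquad c_{m-2}=-\frac{s^3}{3}\,\Gamma+O(s^4),
\end{equation}
where
\begin{equation}
\Gamma=\sum_{\langle jk\rangle}q_{jk}(u_j,u_k)\,\partial_j\partial_kf^{(m)}(1,\dots,1).
\end{equation}
All these derivatives are positive by Step 2, and some bond touches a site with $u_j\ne0$. So $\Gamma>0$.

The polynomial $\psi_s(y,\dots,y)$ has only real zeros, and Newton's inequality requires $c_{m-1}^2\ge c_{m-2}c_m$. For small negative $s$ the left-hand side is $O(s^4)$, while the right-hand side is positive and of order $|s|^3$. This contradiction proves Eq.~(\ref{key}).

\section{Other Phase Differences}

For $|2\Phi|<\pi$ the fields $v_j$ in Eq.~(\ref{Hr}) are nonnegative and not all zero. We add a ghost site $0$ in the manner of Griffiths \cite{Griffiths} and define the real Hamiltonian
\begin{equation}
\hat H=H_0-\sum_ju_jX_j-\sum_jv_jY_0Y_j .
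\end{equation}
It commutes with $Y_0$ and reduces to $H$ for $Y_0=1$ and to $H^*$ for $Y_0=-1$. Its spectrum is that of $H$, with every multiplicity doubled.

We have $Y_0Y_j=(b_0^\dagger b_j+b_j^\dagger b_0)-(b_0b_j+b_0^\dagger b_j^\dagger)$. The first bracket is a hopping term. The second, with its sign, is the same term conjugated by the real rotation $b_0\to-b_0^\dagger$. So the ghost bonds, and with them $e^{-\tau\hat H}$, preserve $\C$ in $M+1$ variables.

Step 1 and the sliding rule remain valid on the physical bonds. On a ghost bond with $v_j>0$, Step 1 gives
\begin{equation}
r_\alpha=v_j\bigl(f_{00}^2+f_{10}^2+f_{01}^2+f_{11}^2\bigr),
\end{equation}
so $R_{0j}=0$ forces the whole restriction to vanish. In a minimal pinning, a ghost bond therefore cannot join a pinned site to a free one. But sliding always produces such a bond. If the ghost is pinned, some physical site is free, and advancing the tokens along a path frees $j$. If the ghost is free, some physical site holds a token, and the nearest token can be brought to $j$.

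Thus no pinning exists, and Eq.~(\ref{key}) holds for $\hat H$. By the argument leading to Eq.~(\ref{plane}), the lowest level of $\hat H$ is at most twofold degenerate. The lowest level of $H$ is therefore simple, which is statement (i).

\section{Soft-Core Bosons}

A site that holds up to $\kappa$ atoms can be represented by a cluster of $\kappa$ hard-core sites in a permutation-symmetric state \cite{Griffiths}. On such states $B=\kappa^{-1/2}\sum_jb_j$, with the sum over the cluster, satisfies
\begin{equation}
B^\dagger|n\rangle=\sqrt{(n+1)(1-n/\kappa)}\,|n+1\rangle .
\end{equation}
Hopping of amplitude $U/2$ between all pairs of sites in the cluster contributes $\frac U2n(n-\kappa)$. Up to a shift of the potential, this is the on-site repulsion $\frac U2n(n-1)$. The Bose--Hubbard model with $U>0$ and the ladder operators $B$ is thus the symmetric sector of the model (\ref{H0})--(\ref{HT}) with $\Delta_{jk}=0$. The usual bosonic operators are recovered as $\kappa\to\infty$.

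A permutation within a cluster commutes with $H$, maps $\D$ to itself and does not change $f(\bi)$. Since $f\mapsto f(\bi)$ is injective on $\D$, the permutation acts on $\D$ as the identity. The same holds for $\hat H$. The states in (i) and (ii) therefore lie in the symmetric sector, and (i)--(iv) hold there for every finite $\kappa$. The number $M$ is now the total capacity of the channel.

\section{A Two-Site Channel}

As a check, take $M=2$, $\Delta_{12}=V_j=0$, $t_{12}=t$ and $2\Phi=\pi$, and measure energies from $-\mu$. For $J_{\rm L}=J_{\rm R}$, the state $z_1+z_2$ decouples and has energy $-t$. The other three states form a tridiagonal matrix $T$, with diagonal $(\mu,t,-\mu)$ and off-diagonal elements of modulus $J$. We find $\det(T+t)=2t(t^2-\mu^2-J^2)$. Where this vanishes, the two smaller leading minors of $T+t$ are $\mu+t>0$ and $(\mu+t)^2>0$, so $-t$ is the lowest eigenvalue of $T$. For $J<t$ there are thus crossings at the two points $\vartheta=\pi/4$, $\mu=\pm\sqrt{t^2-J^2}$.

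At $\mu=0$ the operator $X_1X_2$ is conserved. The lowest energies in its two sectors are $\mp t/2-\sqrt{(J_{\rm L}\mp J_{\rm R})^2+t^2/4}$, and they coincide when $\sin2\vartheta=t/J$. The two crossings therefore merge at $J=t$ and move to unequal barriers for $J>t$. They never disappear, as (iv) requires.

The condition $\Delta_{jk}<1$ cannot be dropped. For $\Delta_{12}=1$, $\mu=0$ and $J_{\rm L}=J_{\rm R}$, the levels are $t\pm\sqrt{t^2+2J^2}$ and a doubly degenerate zero, so that $E_1=E_2$.
\end{widetext}

\end{document}
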